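\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\inn}{\mathit{in}}
\newcommand{\tp}{\mathit{top}}
\newcommand{\LL}{\mathcal{L}}

\title{Incremental Strong Connectivity under Multiple Failures\\ in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgiadis, Italiano and Parotsidis maintain, in $O(mn)$ total time under $m$ edge insertions, a data structure that describes the strongly connected components of an $n$-vertex digraph after one edge or vertex fails. We pass from one failure to several. For two failures we obtain total update time $mn^{1+o(1)}$ at every density. For every fixed number of failures we obtain $\Ot(n^3)$, which on dense graphs is the single-failure bound up to polylogarithmic factors. In both cases a query names the failed edges and vertices and receives, in $\Ot(n)$ time, all strongly connected components or all vertices reachable from a given source. The algorithms are Monte Carlo and use no matrix multiplication. A polynomial improvement of either update bound would give a truly subcubic algorithm for online matrix-vector multiplication.
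\end{abstract}

\section{Introduction}

An \emph{incremental} graph algorithm keeps information about a graph up to date while edges are inserted. A \emph{fault-tolerant} data structure answers questions about the graph that remains when a few edges or vertices, named in the query, are removed. This paper combines the two requirements for strong connectivity in directed graphs (digraphs).

Let $G=(V,E)$ be a simple digraph with $n$ vertices that starts without edges and receives $m\ge n$ insertions. Its \emph{strongly connected components} (SCCs) are the classes of mutually reachable vertices. For a set $F$ of edges and vertices, $G\setminus F$ is the digraph left after deleting $F$. Throughout, $k$ is a constant, and $\Ot(\cdot)$ hides factors polylogarithmic in $n$. ``With high probability'' (w.h.p.) means with probability at least $1-n^{-c}$, for any prescribed constant $c$.

Georgiadis, Italiano and Parotsidis~\cite{GIP18} gave an incremental data structure for $|F|=1$ with total update time $O(mn)$. It lists the SCCs of $G\setminus F$ in $O(n)$ time. It also counts them, gives their extreme sizes and tests a pair of vertices in $O(1)$ time, and it lists the separators of a pair in output-sensitive time. The method rests on dominator trees, which describe single failures only. We consider the following queries, for any set $F$ of at most $k$ edges and vertices:
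\begin{itemize}
\item List all SCCs of $G\setminus F$. This also yields their number and sizes, and afterwards any pair can be tested for strong connectivity in $G\setminus F$ in $O(1)$ time.
\item For a query vertex $y$, list the vertices that $y$ reaches, or that reach $y$, in $G\setminus F$.
\end{itemize}

\smallskip
\noindent{\bf Our Results.}
We answer both queries in $\Ot(n)$ time, which is the size of the output up to polylogarithmic factors. The total update time (Theorem~\ref{thm:main}) is
\begin{itemize}
\item $mn^{1+o(1)}$ for $k=2$, and
\item $\Ot(n^3)$ for every fixed $k$.
\end{itemize}
Thus a second failure costs only a subpolynomial factor at any density. When $m=\Theta(n^2)$, any fixed number of failures costs only a polylogarithmic factor. The structure of~\cite{GIP18} can run alongside ours within these bounds, so its single-failure queries remain available. Neither bound can be improved polynomially unless online matrix-vector multiplication (OMv) has a truly subcubic algorithm (Theorem~\ref{thm:lower}).

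The ideal extension of~\cite{GIP18} would have total update time $\Ot(mn)$ for every fixed $k$, and would answer an isolated pair query in constant time. We do not prove this. For $k\ge3$ our bound matches $mn$ only on dense graphs, and every new set $F$ costs $\Ot(n)$ time. Unlike the structure of~\cite{GIP18}, ours are randomized, and they use superlinear space on sparse graphs.

\smallskip
\noindent{\bf Related Work.}
The static problem for one failure is solved in~\cite{GIP20}. For $k$ failures, Baswana, Choudhary and Roditty~\cite{BCR} list the SCCs in $O(2^kn\log^2n)$ time from a static structure of size $O(2^kn^2)$. Hoppenworth, Saranurak and Wang~\cite{HSW} construct sparse subgraphs that preserve the SCCs under $k$ failures, and Lee and Fan~\cite{LF} do so in subcubic time for $k=2$. Anand, Saranurak and Wang~\cite{ASW} give a static oracle of almost linear size that decides whether $G\setminus F$ is strongly connected.

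Under insertions, there are fast algorithms for SCCs~\cite{BFGT,CKLMP}, for $2$-edge-connected components~\cite{GGI} and for the global minimum cut~\cite{SXZ}. They do not describe $G\setminus F$ for a query set $F$. For $k\ge2$, the best earlier bounds that we know are algebraic. A dynamic matrix inverse~\cite{San}, queried as in~\cite{BS}, tests a pair in constant time but takes $O(mn^2)$ total update time. Treating failures as deletions in the fully dynamic algorithm of Karczmarz and Smulewicz~\cite{KS} gives $O(mn^{1.529})$ total update time and lists the SCCs in $O(n^{1.529})$ time. Faster matrix multiplication does not bring the exponent of that method below $3/2$.

\smallskip
\noindent{\bf Our Technical Contributions.}
We replace dominator trees by \emph{cut lists}. For each pair $(y,v)$ we keep a few small cuts between $y$ and $v$ that lie as near to $v$ as possible. These determine reachability from $y$ under failures by simple propagation. Their advantage is stability: for a fixed $v$, only $O(n)$ insertions change these cuts, for all $y$ together. For two failures we show how to process all changes for one $v$ in $\Ot(m)$ time.

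We replace loop nesting trees by a \emph{tour hierarchy}. This is a family of closed walks that uses each edge $O(\log n)$ times and changes fewer than $n$ times in total.

Several ingredients come from earlier work. Our cuts are important separators~\cite{Marx}, and sampling them at random goes back to Marx and Razgon~\cite{MR}. Anand, Lee, Long and Saranurak~\cite{ALLS} list the important separators from all vertices to one sink in near-linear time. We claim no novelty for that static task; Section~\ref{sec:static} gives a direct proof of the directed form that we need. Pushing flow to a random point of a truncated search is due to Forster et al.~\cite{FNSYY}. The sparse subgraphs of Section~\ref{sec:general} are truncated versions of the flames of Lov\'asz~\cite{Lov}. Lemma~\ref{lem:bundles} is the tree-splitting method of Suurballe and Tarjan~\cite{ST}, and the recursion along a walk in Section~\ref{sec:queries} adapts the recursion along a path in~\cite{BCR}.

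\section{Networks, closest cuts and sealed sets}

A \emph{network} is a digraph with a root $s$ that no arc enters, in which each node is either \emph{unit} or \emph{free}. The root is free, and loops are discarded. We speak of nodes and arcs in networks, and of vertices and edges in $G$. A digraph with a chosen root $s$ becomes a network by dropping the edges that enter $s$ and placing a unit node on every other edge. Its vertices are free. The \emph{size} of a network is its number of nodes and arcs, and will always be polynomial in $n$.

A set $C$ of unit nodes is a \emph{cut for} a node set $Y$ if it meets every path from $s$ to $Y$, endpoints included. Let $r(Y)$ be the minimum size of such a cut, or $\infty$ if there is none. Let $\cl(C)$ be the set of nodes for which $C$ is a cut. We use two facts without further mention. First, $D\subseteq\cl(C)$ implies $\cl(D)\subseteq\cl(C)$. Second, $\cl(C)$ is the largest set $U\not\ni s$ that contains all in-neighbors of the nodes of $U\setminus C$.

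A set $C$ of unit nodes is \emph{closest} if it is the only cut for $C$ with at most $|C|$ nodes. The next lemma is standard.

\begin{lemma}\label{lem:closest}
Let $r(Y)<\infty$.
\begin{itemize}
\item[(a)] A closest cut for $Y$ is a cut for every minimum cut for $Y$.
\item[(b)] Exactly one minimum cut for $Y$ is closest. We denote it by $\gamma(Y)$.
\item[(c)] If $C$ is closest, then so are its subsets, and each $c\in C$ is reached from $s$ by a path that avoids $C\setminus c$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $C$ be a closest cut and $D$ a minimum cut for $Y$. Let $A$ consist of the nodes of $C\cup D$ that come first in $C\cup D$ on some path from $s$. Let $B$ consist of those that come last on some path to $Y$. Then $A$ is a cut for $C\cup D$, and $B$ is a cut for $Y$. A node of $A\cap B$ lies on a walk from $s$ to $Y$ with no other node of $C\cup D$, so it belongs to $C\cap D$. Hence $|A|+|B|\le|C|+|D|$. Since $|B|\ge|D|$, we get $|A|\le|C|$, and so $A=C$.

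(b) Choose a minimum cut $C$ with $\cl(C)$ largest, and let $D$ be a cut for $C$ with $|D|\le|C|$. Then $D$ is a minimum cut for $Y$, so $\cl(D)=\cl(C)$. By minimality, each $c\in C$ is reached by a path avoiding $C\setminus c$. This path meets $D$ at a node $d$, and its prefix up to $d$ meets $C$. Thus $d=c$, and $D=C$. Uniqueness follows from (a).

(c) If $D$ is a cut for $C'\subseteq C$ with $|D|\le|C'|$, then $(C\setminus C')\cup D$ is a cut for $C$. It equals $C$, so $D=C'$. The second statement holds because $C\setminus c$ is not a cut for $C$.
\end{proof}

In particular, $\gamma(Y)=\gamma(D)$ for every minimum cut $D$ for $Y$. For a node $v\ne s$ with in-neighbors $\inn(v)$, put $\kappa(v)=r(\inn(v))$. If this is finite, put $C_v=\gamma(\inn(v))$. A path visits $\inn(v)$ before it visits $v$, so $v\notin C_v$.

The \emph{split network} replaces each unit node $c$ by an arc $(c^-,c^+)$ of capacity one, and gives all other arcs infinite capacity. Starting from the zero flow, we will push single units along residual paths. A node set is \emph{sealed} if no residual arc enters it. The capacity entering a sealed set equals the net flow into it. It is therefore at most the number of pushed paths that start outside the set and end inside. Conversely, a set with entering capacity $j$ is sealed if $j$ paths have been pushed, all from outside the set to inside.

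\section{Cut lists}\label{sec:lists}

Until the proof of Theorem~\ref{thm:main}, only edges fail.

\begin{definition}
Fix a root $s$ of $G$. A \emph{cut list} of a vertex $y\neq s$ is a family of sets of at most $k$ edges such that:
\begin{itemize}
\item[(L1)] Every member is a cut for $y$.
\item[(L2)] If $F$ is a cut for $y$ and $|F|\le k$, then for some member $C$ the tails of all edges of $C\setminus F$ are reachable from $s$ in $G\setminus F$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:L2}
Let $H$ be a spanning subgraph of $G$. Suppose that, in $H$, every closest cut for $y$ of size at most $k$ contains a member of a family $\LL$. Then $\LL$ satisfies (L2).
\end{lemma}
\begin{proof}
Work in $H$, and let $C^*=\gamma(F')$, where $F'$ is the set of unit nodes of $H$ that belong to $F$. This is a closest cut for $y$ of size at most $k$, so it contains some $C\in\LL$. Let $e\in C\setminus F$. By Lemma~\ref{lem:closest}(c), some path from $s$ to $e$ avoids $C^*\setminus e$. This path has no edge of $F$, because the prefix ending at such an edge would avoid $C^*$.
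\end{proof}

Our data structure keeps cut lists for every root, both in $G$ and in the reverse digraph $G^R$. Write $\LL(y,v)$ for the list of $y$ for the root $v$ in $G^R$. We read its members as sets of edges of $G$, so each of them meets all paths from $y$ to $v$. Let $\lambda\geq 1$ bound the number of members of a list.

Fix $F$ with $|F|\le k$. Procedure $\textsf{Search}^+(y,Q,W)$ takes a vertex $y$, a set $Q\ni y$ of vertices that $y$ reaches in $G\setminus F$, and a set $W\subseteq V$. It starts with $R=Q$, applies the following rule as long as possible, and returns $R$.
\begin{quote}
Add $v\in W\setminus R$ to $R$ if every member of $\LL(y,v)$ contains an edge outside $F$ whose tail is in $R$.
\end{quote}
Procedure $\textsf{Search}^-$ is the same with all directions reversed.

\begin{lemma}\label{lem:search}
$\textsf{Search}^+(y,Q,W)$ takes $O(|Q|+\lambda|W|)$ time. Every returned vertex is reachable from $y$ in $G\setminus F$. Every vertex that $y$ reaches by a path of $G\setminus F$ inside $Q\cup W$ is returned.
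\end{lemma}
\begin{proof}
For the time bound, count for each $v\in W$ the members not yet satisfied, and store at each tail the members that wait for it.

Suppose that $v$ is the first vertex added that $y$ does not reach in $G\setminus F$. By (L2) in $G^R$, some $C\in\LL(y,v)$ is such that the heads of all edges of $C\setminus F$ reach $v$ in $G\setminus F$. One of these edges has its tail in $R$, so $y$ reaches $v$, a contradiction.

The last statement follows by induction along the path. If all vertices before $v$ are in $R$, then by (L1) the prefix ending at $v$ supplies the required edge of every member.
\end{proof}

\section{Computing the closest cuts of a network}\label{sec:static}

In the next three lemmas, $N$ is a network of size $\mu$ in which $\kappa(v)\ge j$ for all $v\ne s$, where $j$ is a constant. Call $v$ \emph{low} if $\kappa(v)=j$. If $v$ is low, then every $u\in\cl(C_v)\setminus C_v$ is low and has $C_u=C_v$.

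For a low node $v$, let $B_v$ be the set of nodes with a path to $v$ that avoids $C_v$. Then $B_v\subseteq\cl(C_v)\setminus C_v$, and $B_u\subseteq B_v$ for $u\in B_v$. The \emph{volume} of a node set is its cardinality plus the sum of its in-degrees.

\begin{lemma}\label{lem:local}
Let $j\ge1$. There is a procedure $\textsf{Local}(v,\Delta)$ that takes $\Ot(\Delta)$ time and returns a set of $j$ unit nodes or nothing. If $v$ is low and $B_v$ has volume at most $\Delta$, it returns $C_v$ w.h.p.
\end{lemma}
\begin{proof}
We describe a trial that, under the hypothesis, returns $C_v$ within $O(\Delta)$ steps with probability at least $9/10$. The procedure runs $O(\log n)$ trials, aborts those that take longer, and returns the most frequent answer.

Work in the split network. Let $t$ be $v^-$, or $v$ if $v$ is free. Let $Z^*$ consist of all copies of the nodes of $B_v$ and of the nodes $c^+$ for $c\in C_v$. The arcs entering $Z^*$ are exactly the $j$ unit arcs of $C_v$. After at most $j$ pushes along simple paths, at most $M_0=O(\Delta)$ residual arcs have their head in $Z^*$. Put $M=10jM_0$.

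Repeat the following $j$ times. Search backward from $t$ in the residual network until $s$ is reached or $M$ arcs have been scanned. In the first case, push a unit from $s$ to $t$. In the second case, push a unit to $t$ from the head of a uniformly random scanned arc. The search cannot end in any other way, since a sealed set containing $t$ but not $s$ would give $\kappa(v)<j$. With probability at least $9/10$, all $j$ paths start outside $Z^*$. Assume this, so that $Z^*$ is sealed.

Let $Z\subseteq Z^*$ be the set of nodes with a residual path to $t$. While some arc $(c^-,c^+)$ entering $Z$ is untried, search backward from $c^-$ outside $Z$. If the search ends within $M$ arcs without reaching $s$, add the visited nodes to $Z$. The set $Z$ stays sealed, so its entering arcs form a cut of size $j$ for $\inn(v)$.

Suppose inductively that $Z\subseteq Z^*$. If $c\notin C_v$, then $c^-\in Z^*$, so the search stays in $Z^*$ and succeeds. If $c\in C_v$, the search fails. Otherwise its nodes together with $Z^*$ would form a sealed set, giving a cut for $C_v$ of size at most $j$ that omits $c$. Hence $Z$ stays inside $Z^*$, at most $j$ searches fail, and the total work is $O(jM)$. At the end the arcs entering $Z$ are those of $C_v$.
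\end{proof}

\begin{lemma}\label{lem:low}
All low nodes $v$ and their cuts $C_v$ can be found w.h.p.\ in $\Ot(\mu)$ time.
\end{lemma}
\begin{proof}
For $j=0$ this is a search from $s$. Let $j\ge1$. We first give each node $O(\log n)$ candidate cuts.

For each power of two $\Delta\le2\mu$, sample $O((\mu/\Delta)\log n)$ seeds, choosing nodes in proportion to their volume. Run $\textsf{Local}(\cdot,\Delta)$ from each seed. Let $P$ consist of the seeds and the nodes of the returned sets. Run $\textsf{Local}(\cdot,\Delta)$ from the other nodes of $P$ as well. Each node of $P$ keeps its answer as its only candidate at this scale, and sends it along its outgoing arcs. Each node outside $P$ keeps and forwards the first $j+1$ distinct sets that it receives. The root has no candidates. This takes $\Ot(\mu)$ time.

Let $v$ be low, and take the scale at which the volume of $B_v$ lies in $(\Delta/2,\Delta]$. W.h.p., $B_v$ contains a seed, $C_v\subseteq P$, and all nodes of $P\cap B_v$ answer $C_v$. The in-neighbors of $B_v$ lie in $B_v\cup C_v$. So the only sets that arrive in $B_v\setminus P$ are $C_v$ and the answers of the $j$ nodes of $C_v$, and none is dropped. Following a path in $B_v$ from a seed to $v$, we see that $v$ holds $C_v$.

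Next, repeatedly delete a candidate $C$ of a node $v$ if $v\in C$, or if some in-neighbor of $v$ outside $C$ does not hold $C$. This takes $\Ot(\mu)$ time. The remaining holders of $C$ lie in $\cl(C)\setminus C$, so they are low. For a low node $v$, all nodes of $\cl(C_v)\setminus C_v$ keep $C_v$. Any other remaining candidate $C$ of $v$ is a minimum cut for $\inn(v)$. By Lemma~\ref{lem:closest}(a) we have $\cl(C)\subseteq\cl(C_v)$, and the inclusion is strict because $C_v$ is closest. Thus $C_v$ is the candidate of $v$ with the most holders.
\end{proof}

The following step raises $\kappa$ by one, and preserves any given small closest cut with constant probability.

\begin{lemma}\label{lem:step}
Given the low nodes and their cuts, we can build in $O(\mu)$ time a random network $N'$ on a subset of the nodes of $N$, whose unit nodes are unit in $N$. We also obtain, for each node $y$ of $N$, a set $\psi(y)$ of at most $\max\{1,j\}$ nodes of $N'$, such that:
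\begin{itemize}
\item[(a)] For every path from $s$ to $y$ in $N$, some path from $s$ to $\psi(y)$ in $N'$ uses only nodes of that path.
\item[(b)] In $N'$, $\kappa(v)\ge j+1$ for all $v\ne s$.
\item[(c)] Let $C$ be closest in $N$, with $|C|\le k$. With probability at least $4^{-k}$, $C$ is closest in $N'$ and $\psi(y)\subseteq\cl_{N'}(C)$ for all $y\in\cl_N(C)$.
\end{itemize}
\end{lemma}
\begin{proof}
Mark each unit node independently with probability $1/2$. A unit node $v$ is \emph{kept} if it is marked and, in case it is low, $C_v$ contains an unmarked node. A low node $v$ is \emph{absorbed} if all nodes of $C_v$ are kept. No node is both kept and absorbed.

Put $\psi(v)=C_v$ if $v$ is absorbed, and $\psi(v)=\{v\}$ otherwise. Put $I(v)=C_v$ if $v$ is low, and $I(v)=\inn(v)$ otherwise. Maps are extended to sets by taking unions. The nodes of $N'$ are those not absorbed, and its unit nodes are those kept. The in-neighbors of $v$ in $N'$ are $\psi(I(v))\setminus v$.

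(a) We use induction on the length of the path; the case $y=s$ is trivial. The path has a node $u\in I(y)$ before $y$. The prefix up to $u$ gives a path in $N'$ to some $u'\in\psi(u)$. If $y$ is absorbed, then $u$ is kept and $u'=u\in\psi(y)$. Otherwise $(u',y)$ is an arc of $N'$. Note the consequence that a cut for $\psi(Y)$ in $N'$ is a cut for $Y$ in $N$.

(b) Suppose that $D$ is a cut in $N'$ for the in-neighbors of $v$, with $|D|\le j$. It is then also a cut for $v$, and so for $\psi(I(v))$. By (a) it is a cut for $I(v)$ in $N$. Hence $v$ is low, and $D=C_v$ because $C_v$ is closest. But then all nodes of $C_v$ are kept and $v$ is absorbed, a contradiction.

(c) If $c\in C$ is low, then $C_c\not\subseteq C$, since otherwise $C\setminus c$ would be a cut for $C$. Choose a node of $C_c\setminus C$ for each such $c$. With probability at least $4^{-k}$, all of $C$ is marked and all chosen nodes are unmarked. Then all of $C$ is kept, and by (a) it is closest in $N'$.

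Let $U=\cl_N(C)$. For $v\in U\setminus C$ we have $\inn(v)\subseteq U$, and so $I(v)\subseteq U$ by Lemma~\ref{lem:closest}(a). It follows that $\psi(U)\subseteq U$, and that in $N'$ all in-neighbors of nodes of $U\setminus C$ lie in $U$. Hence $\psi(U)\subseteq\cl_{N'}(C)$.
\end{proof}

A \emph{sketch} of a network is a sequence of $O(\log n)$ maps $\varphi_i$ with two properties:
\begin{itemize}
\item[(S1)] For each node $y$, $\varphi_i(y)$ is a set of at most $k!$ nodes that meets every path from $s$ to $y$.
\item[(S2)] For every closest $C$ with $|C|\le k$, there is an $i$ such that $\varphi_i(y)\subseteq C$ for all $y\in\cl(C)$.
\end{itemize}

\begin{lemma}\label{lem:sketch}
For any network of size $\mu$ we can compute w.h.p., in $\Ot(\mu)$ time, a sketch and families $\LL(y)$ with the following properties. Each $\LL(y)$ consists of $O(\log n)$ closest cuts for $y$ of size at most $k$, and every closest cut for $y$ of size at most $k$ contains one of them.
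\end{lemma}
\begin{proof}
Apply Lemmas~\ref{lem:low} and~\ref{lem:step} for $j=0,\dots,k$, and let $\varphi$ be the composition of the maps $\psi$. Lemma~\ref{lem:step}(a) gives (S1). In the last network $\kappa>k$, so there $\cl(C)=C$ whenever $|C|\le k$. Hence $\varphi$ serves a given $C$ in (S2) with probability at least $4^{-k(k+1)}$. There are at most $(\mu+1)^k$ sets $C$, so $O(\log n)$ independent repetitions suffice.

A set $C$ of at most $k$ unit nodes is closest exactly when no $\varphi_i(C)\ne C$ consists of at most $|C|$ unit nodes. Indeed, any such set is a cut for $C$ by (S1), and $\gamma(C)$ is one of the sets $\varphi_i(C)$ by (S1) and (S2). Using this test, let $\LL(y)$ consist of the closest sets of size at most $k$ among the $\varphi_i(y)$. The claim follows from (S2) and Lemma~\ref{lem:closest}(c).
\end{proof}

Note that $r(y)\le k$ exactly when $\LL(y)$ has a member, and its smallest member is then $\gamma(y)$.

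\section{Updating the cut lists after an edge insertion}

In this section the root $s$ is fixed, and edges entering $s$ are ignored.

\subsection{Any fixed number of failures}\label{sec:general}

We maintain a growing spanning subgraph $H$ of $G$, and take $r$, $\gamma$ and $\cl$ in $H$. For a vertex $v$ with $r(v)\le k$, let $X_v=\cl(\gamma(v))\cap V$. An edge $(w,v)$ of $G$ that is not in $H$ is \emph{violating} if $r(v)\le k$ and $w\notin X_v$.

\begin{lemma}\label{lem:flame}
\begin{itemize}
\item[(a)] If no edge is violating, then every closest cut of size at most $k$ for a vertex $y$ in $H$ is a cut for $y$ in $G$.
\item[(b)] Adding a violating edge $(w,v)$ to $H$ increases $r(v)$.
\item[(c)] If adding an edge to $H$ leaves $r(v)\le k$ unchanged, then $X_v$ gains no vertex.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $C$ be the cut, and let $(w,v)$ be an edge outside $H$ with $v\in\cl(C)$. Then $r(v)\le k$, and $w\in X_v\subseteq\cl(C)$ by Lemma~\ref{lem:closest}(a). So all edges of $G$ that enter $\cl(C)\cap V$ belong to $C$.

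For (b) and (c), suppose that adding $e$ leaves $r(v)$ unchanged, and let $D$ be the new $\gamma(v)$. Then $e\notin D$, since $D\setminus e$ is a cut for $v$ in the old graph. So $D$ is a minimum cut there. By Lemma~\ref{lem:closest}(a), every vertex for which $D$ is a cut lies in the old $X_v$. This proves (c). If $e=(w,v)$, then $D$ is a cut for $w$, so $e$ was not violating. This proves (b).
\end{proof}

\begin{theorem}\label{thm:general}
For every fixed $k$, cut lists with $\lambda=O(\log n)$ for all roots can be maintained w.h.p.\ in $\Ot(n^3)$ total time and $\Ot(n^2)$ space.
\end{theorem}
\begin{proof}
For each root we store $H$ and the output of Lemma~\ref{lem:sketch} for $H$. When no edge is violating, the families $\LL(y)$ are cut lists for $G$, by Lemmas~\ref{lem:L2} and~\ref{lem:flame}(a).

We represent $X_v$ implicitly. The set $\{w\in V:\varphi_i(w)\subseteq\gamma(v)\}$ is contained in $X_v$ for every $i$, and equals it for some $i$. Once the vertices are sorted by $\varphi_i$, this set is a union of at most $2^k$ intervals. So in $\Ot(n)$ time we find, for every $v$, an index $i$ that maximizes its size. An edge can then be tested for violation in constant time.

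An inserted edge is placed in a queue. While the queue is nonempty, we remove an edge and test it. If it is violating, we add it to $H$ and apply Lemma~\ref{lem:sketch} again. We then visit every $v$ with $r(v)\le k$. If $r(v)$ has increased, we enqueue all edges of $G$ entering $v$. Otherwise we list the vertices $w$ that have left $X_v$, and enqueue $(w,v)$ if it is an edge. Thus the queue always contains all violating edges.

To list the vertices that have left, we sort $V$ lexicographically by $(\varphi^{\rm old}_i,\varphi^{\rm new}_{i'})$, once for each pair $(i,i')$. In the order given by the old and new indices of $v$, the old $X_v$ is a union of at most $2^k$ intervals. Its intersection with the new $X_v$ is a union of at most $4^k$ intervals. So the difference is listed in $O(\log n)$ time plus its size.

By Lemma~\ref{lem:flame}(b), $H$ receives at most $(k+1)n$ edges, and each addition costs $\Ot(n)$ apart from the listing. By Lemma~\ref{lem:flame}(c), a vertex leaves $X_v$ at most once for each value of $r(v)$. Hence listing and queue operations take $O(m+n^2)$ time in total, and one root costs $\Ot(n^2)$. Each root uses $\Ot(n)$ space. The adjacency matrix and the queue are shared.
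\end{proof}

\subsection{Two failures}

For $k=2$ we avoid recomputing from scratch. Here $r$, $\gamma$ and $\cl$ refer to $G$. An edge is postponed until its tail is reachable from $s$, and is inserted then. So we may assume that all tails are reachable.

Call a vertex $v$ \emph{solid} if $r(v)\ge2$; this includes $s$. For an edge $e$, the cut $\gamma(e)$ is a single edge, which we call $\tp(e)$. A \emph{bundle} is a class of edges with the same top.

\begin{lemma}\label{lem:bundles}
The solid vertices, the bundles and their tops can be maintained in $\Ot(m)$ total time. Each edge stores the name of its bundle, and edges are renamed $O(m\log m)$ times in total. The tail of every top is solid.
\end{lemma}
\begin{proof}
An edge with a solid tail is its own top. If a reachable vertex $v$ is not solid, then all edges entering or leaving $v$ have top $\gamma(v)$. Let $T$ be the tree formed by the first edge into each vertex. Link each edge to the edge of $T$ that enters its tail, unless the tail is solid. The bundles are the trees of the resulting forest, and the tops are their roots.

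We link a new edge by this rule. Then, while some vertex not yet declared solid is entered by edges of two different trees, we declare it solid and delete the links of its outgoing edges. The current trees are always unions of bundles, so every declaration is correct. When the process stops, the root of each tree is a cut for its edges and for the undeclared vertices that they enter. So these vertices are not solid.

When a link is deleted, we search both sides in parallel and rename the smaller one. The potential $\sum b\log_2(2b)$, summed over the tree sizes $b$, bounds the number of renamings by $O(m\log m)$. A vertex needs inspection only when an edge entering it is inserted or renamed.
\end{proof}

A \emph{cell} is a class of vertices $v$ with $r(v)=2$ and the same $\gamma(v)$, which we call the cut of the cell. The solid vertices of $\cl(\gamma(v))$ are exactly the members of the cell of $v$.

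For a set $X\not\ni s$ of solid vertices, let $E(X)$ be the set of edges with head in $X$. A bundle that meets $E(X)$ is \emph{inner} for $X$ if the tail of its top is in $X$, and \emph{outer} otherwise. The network $N_X$ has a root, the vertices of $X$ as free nodes, and the bundles meeting $E(X)$ as unit nodes. Each bundle has one entering arc, which comes from the root if it is outer and from the tail of its top if it is inner. Each edge of $E(X)$ gives an \emph{edge arc} from its bundle to its head. We call $X$ \emph{full} if it contains every cell that it meets.

\begin{lemma}\label{lem:cells}
\begin{itemize}
\item[(a)] If some bundles form a cut for $v\in X$ in $N_X$, then their tops form a cut for $v$ in $G$. In particular, $\kappa\ge2$ in $N_X$.
\item[(b)] A cell has exactly two outer bundles, and their tops form its cut.
\item[(c)] If $X$ is full, then the cells in $X$ are the classes of vertices $v$ of $N_X$ with $\kappa(v)=2$ and the same $C_v$. A full set is a cell exactly when it has two outer bundles.
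\end{itemize}
\end{lemma}
\begin{proof}
(a) A path from $s$ to $v$ in $G$ contains the top of its last edge. If the bundle of that edge is inner, repeat this with the prefix that ends at the tail of the top. We obtain a path from the root to $v$ in $N_X$, all of whose bundles have their tops on the given path.

(b) Let $C$ be the cut of a cell $X$, and let $e\in E(X)$. By Lemma~\ref{lem:closest}(a), $C$ is a cut for $\tp(e)$. If $\tp(e)\notin C$, its tail is a solid vertex of $\cl(C)$, so the bundle is inner. By (a), at least two bundles are outer.

(c) The two outer bundles of a cell in $X$ form a cut for that cell in $N_X$. Together with (a), this shows that vertices of $X$ have a common cut of size two in $G$ exactly when they have one in $N_X$. In either network, this means that they have the same closest minimum cut, of size two.
\end{proof}

We store the adjacency lists of $N_X$ for every cell $X$. We also store a dictionary that finds a cell from its two outer bundles.

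\begin{lemma}\label{lem:insert}
The vertices that become solid by an insertion, if any, all join one cell $X_0$, which may be new and loses no vertex. This cell can be identified in $O(\log n)$ time. Every other cell after the insertion is contained in an old cell.
\end{lemma}
\begin{proof}
Suppose that inserting $e=(x,y)$ makes some vertices solid. By the procedure of Lemma~\ref{lem:bundles}, the old $\gamma(y)$ is a single edge $f$, different from $g=\tp(e)$. Only the bundle of $f$ is split, so all newly solid vertices were in $\cl(f)$.

Consider the new network without the arc from $e$ to $y$, and let $C_0=\gamma(\{f,g\})$ there. Since $\{f\}$ and $\{g\}$ are distinct closest sets, $|C_0|=2$. As $e\in\cl(C_0)$, restoring the arc does not change $\cl(C_0)$, and $C_0$ stays closest. So the newly solid vertices join the cell with cut $C_0$, and this cell keeps its old members.

If $C_0\ne\{f,g\}$, then the tail of $f$ or of $g$ is an old member of $X_0$. The cut of an old cell $X$ equals $C_0$ exactly when each of $f,g$ belongs to that cut or has its tail in $X$. We test the cells of the two tails. If neither passes, then $C_0=\{f,g\}$ and we use the dictionary.

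The vertices of any other cell were solid before the insertion, and had a common cut of size two. So they lay in one cell.
\end{proof}

After an insertion we identify $X_0$, update the bundles, and add the newly solid vertices to $X_0$. An edge that is renamed or joins a set $E(X)$ changes $O(1)$ stored entries. Deleting a link gives at most one bundle name a new top, which matters only to the cells of the old and new tails. All this takes $\Ot(m)$ total time.

By Lemma~\ref{lem:insert}, every stored set $X$ is now full. It is still a cell unless it has acquired a third outer bundle, in which case we repair it. Put $\mu=|E(X)|$. Let $\delta\ge1$ be the minimum of $|E(X\setminus X^*)|$ over the new cells $X^*\subseteq X$, with $\delta=\mu$ if there are none.

\begin{lemma}\label{lem:repair}
The new cells in $X$ and their networks can be computed w.h.p.\ in $\Ot(\delta)$ time.
\end{lemma}
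\begin{proof}
For $\Delta=1,2,4,\dots$, as long as $10\Delta<\mu$, we run $O(\log n)$ trials in the split network of $N_X$. We stop at the first success.

A trial does the following twice. It runs a depth-first search from the root in the residual network until $10\Delta$ edge arcs have been scanned, and pushes a unit to the head of a uniformly random one. It then runs a third search from the root, limited to $c\Delta$ steps for a large constant $c$. The trial \emph{succeeds} if this search ends, with visited set $Z$, and $|E(Z\cap X)|\le\Delta$.

The first two searches cannot run out early. Otherwise the unvisited set would be sealed with entering capacity at most one, so it would contain no vertex of $X$. Then no pushed path ends in it, its entering capacity is zero, and it is empty. These searches take $O(\Delta)$ steps. Indeed, entering an unsaturated bundle leads at once to an edge arc, and the saturated bundles and reverse arcs lie on the earlier path.

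For a cell $X^*\subseteq X$, let $U(X^*)$ consist of its vertices, both copies of its inner bundles, and the copies $\beta^+$ of its two outer bundles $\beta$. This set has entering capacity two, so it is sealed if both pushes end in $X^*$. Suppose that $X^*$ attains $\delta$ and that $\Delta\ge\delta$. Then both pushes end in $X^*$ with probability at least $4/5$. At most $\delta+2$ bundles are not inner for $X^*$, so only $O(\delta)$ residual arcs have their tail outside $U(X^*)$. Hence the trial succeeds with probability at least $4/5$.

Conversely, suppose that a trial succeeds. The complement of $Z$ is sealed, and it contains a vertex of $X$ because $\Delta<\mu$. So its entering capacity is exactly two, and both pushes end in it. Thus $X\setminus Z$ lies in one cell $X^*$. Since $U(X^*)$ is sealed, $X^*=X\setminus Z$.

In this case we obtain $N_{X^*}$ from $N_X$ by removing $Z\cap X$. This takes $\Ot(\Delta)$ time, since at most $\Delta$ arcs enter these vertices and the third search has scanned the arcs that leave them. The set $Z\cap X$ is full, so we find its cells in $\Ot(\Delta)$ time by Lemmas~\ref{lem:low} and~\ref{lem:cells}(c). W.h.p., the first success has $\Delta<2\delta$. If no trial succeeds, then w.h.p.\ $\delta\ge\mu/20$, and we apply those lemmas to $N_X$ itself.
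\end{proof}

\begin{theorem}\label{thm:two}
For $k=2$, cut lists with $\lambda=2$ for all roots can be maintained w.h.p.\ in $\Ot(mn)$ total time and $\Ot(mn)$ space. Each list is read in constant time.
\end{theorem}
\begin{proof}
Fix a root, and consider $\sum_X|E(X)|\log_2(2|E(X)|)$, summed over the stored sets. Apart from repairs, an edge joins a set $E(X)$ at most once, and this raises the sum by $O(\log m)$. A repair lowers the sum by at least $\delta$, because every new cell other than the largest has at most $\mu/2$ edges. So all repairs take $\Ot(m)$ time.

If $y$ is unreachable, its list has the single member $\emptyset$. If $y$ is solid, its list contains the cut of its cell, if it has one. Otherwise let $f$ be the top of the edges entering $y$, and let $a$ be the tail of $f$. The list contains $\{f\}$, and also the cut of the cell of $a$, if there is one. All these sets are cuts for $y$.

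Let $C$ be a closest cut for a reachable $y$, with $|C|\le2$. If $y$ is solid, then $C=\gamma(y)$. Otherwise $C$ is a cut for $f$ by Lemma~\ref{lem:closest}(a), so either $f\in C$ or $C=\gamma(a)$. Lemma~\ref{lem:L2} now gives (L2).
\end{proof}

\section{Tour hierarchy}

Lemma~\ref{lem:search} finds one SCC of $G\setminus F$ in $\Ot(n)$ time. To find all of them within this bound, we must confine the searches to small sets $W$.

We maintain a family of closed walks of $G$, called \emph{tours}, each with a \emph{rank}. Initially every vertex is a tour of rank $0$. The \emph{level} of a vertex is the largest rank of a tour through it. Let $G_i$ be the subgraph induced by the vertices of level at most $i$. After each insertion we apply the following operation as long as possible.
\begin{quote}
\textsf{Merge.} Suppose that an SCC of $G_i$ contains vertices $a$ and $b$, possibly equal, that lie on distinct tours $\tau$ and $\tau'$ of rank $i$. Choose simple paths from $a$ to $b$ and from $b$ to $a$ in $G_i$. Replace $\tau$ and $\tau'$ by one tour of rank $i+1$ that goes around $\tau$, follows the first path, goes around $\tau'$, and follows the second path.
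\end{quote}
The \emph{region} of a tour of rank $i$ is the union of the SCCs of $G_i$ that it meets.

\begin{lemma}\label{lem:tours}
\begin{itemize}
\item[(a)] There are fewer than $n$ merges, and all ranks are at most $\log_2n$.
\item[(b)] Each edge occurs at most $2\log_2n$ times on all tours together. The tours have total length $O(n\log n)$.
\item[(c)] The regions have total size $O(n\log n)$.
\item[(d)] Every strongly connected subgraph of $G$ meets some tour whose region contains all its vertices.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Each merge reduces the number of tours, and a tour of rank $i$ arises from $2^i$ initial tours.

(b) Levels never decrease. A vertex on a path chosen by a merge of two tours of rank $i$ has level at most $i$ before it, and level $i+1$ after it. So, for each $i$, a vertex lies on at most two such paths. Every occurrence of an edge on a tour comes from one of these paths.

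(c) When no merge applies, the regions of tours of equal rank are disjoint.

(d) Let $i$ be the largest level of a vertex of the subgraph. This vertex lies on a tour of rank $i$, and the subgraph lies in its SCC in $G_i$.
\end{proof}

We use two known deterministic results. The SCCs of a digraph with $n$ vertices can be maintained under $m\ge n$ edge insertions in total time $O(n^2\log n)$~\cite{BFGT}, and also in total time $m^{1+o(1)}$~\cite{CKLMP}.

\begin{lemma}\label{lem:maintain}
The tours and their regions can be maintained in total time $\Ot(n^3)$ and space $\Ot(n^2)$, or in total time $mn^{1+o(1)}$ and space $m^{1+o(1)}$.
\end{lemma}
\begin{proof}
Between merges, each $G_i$ only gains edges. We run one of the two algorithms on each $G_i$, and restart all instances after every merge. This makes $O(n\log n)$ runs in total, of which $O(\log n)$ are active at a time. After each insertion or merge, a scan of the tours and the SCC labels finds an applicable merge, or else the regions, in $\Ot(n)$ time. The paths of a merge are found in $O(m)$ time.
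\end{proof}

\section{Answering queries in near-linear time}\label{sec:queries}

Fix a set $F$ of at most $k$ edges. Procedure $\textsf{Split}(p_1\dots p_\ell,W)$ takes a walk of $G\setminus F$ and a vertex set $W$. The walk need not stay inside $W$. If $\ell=0$ the procedure stops. Otherwise it sets $h=\lceil\ell/2\rceil$ and computes
\[
A=\textsf{Search}^+(p_h,\{p_h,\dots,p_\ell\},W),\qquad
B=\textsf{Search}^-(p_h,\{p_1,\dots,p_h\},W).
\]
It outputs $A\cap B$, and then calls
\[
\textsf{Split}(p_{h+1}\dots p_\ell,(W\cap A)\setminus B)
\quad\text{and}\quad
\textsf{Split}(p_1\dots p_{h-1},(W\cap B)\setminus A).
\]

\begin{lemma}\label{lem:split}
Every set output by \textsf{Split} lies in one SCC of $G\setminus F$. Every SCC of $G\setminus F$ that meets the walk and is contained in $W$ is output. The running time is $O((\ell+\lambda|W|)\log(\ell+2))$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:search}, $A\cap B$ lies in the SCC of $p_h$. Let $S\subseteq W$ be an SCC that contains some $p_i$. If $p_h\in S$, the same lemma gives $S=A\cap B$.

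Otherwise, suppose that $i>h$. Each vertex of $S$ is reached from $p_h$ by following the walk to $p_i$ and continuing inside $S$. So $S\subseteq A$. No vertex of $S$ reaches $p_h$, so $S\cap B=\emptyset$. By induction, the first recursive call outputs $S$. The case $i<h$ is symmetric.

At each depth of the recursion, the vertex sets are disjoint and the subwalks occupy disjoint positions. This gives the time bound.
\end{proof}

\begin{theorem}\label{thm:main}
A digraph $G$ with $n$ vertices can be maintained under $m\ge n$ edge insertions
\begin{itemize}
\item[(a)] for $k=2$, in $mn^{1+o(1)}$ total time and $\Ot(mn)$ space, and
\item[(b)] for every fixed $k$, in $\Ot(n^3)$ total time and $\Ot(n^2)$ space,
\end{itemize}
so that after each insertion, for any set $F$ of at most $k$ edges and vertices, we can:
\begin{itemize}
\item[(i)] List all SCCs of $G\setminus F$ in $O(n\log^3n)$ time.
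\item[(ii)] List the vertices that a query vertex reaches, or that reach it, in $G\setminus F$ in $O(n\log n)$ time.
\end{itemize}
In case (a), both query bounds are smaller by a factor of $\log n$. All guarantees hold w.h.p., even if insertions and queries depend on earlier answers.
\end{theorem}
\begin{proof}
Suppose first that only edges fail. We maintain the cut lists of $G$ and $G^R$ by Theorem~\ref{thm:two} or Theorem~\ref{thm:general}, and the tours by Lemma~\ref{lem:maintain}. The randomized routines are called polynomially often, with fresh random bits, and each succeeds w.h.p.\ on every input. If all of them succeed, the lists are correct for all sets $F$ at once.

Query (ii) for a vertex $y$ is $\textsf{Search}^+(y,\{y\},V)$ or $\textsf{Search}^-(y,\{y\},V)$.

For query (i), suppose that edges of $F$ occur $f_\tau$ times on a tour $\tau$. Removing these occurrences leaves at most $f_\tau+1$ walks of $G\setminus F$, which cover the vertices of $\tau$. We call \textsf{Split} on each of them, with the region of $\tau$ as $W$. By Lemmas~\ref{lem:tours}(d) and~\ref{lem:split}, every SCC is output, and every output set lies in an SCC. So the SCC of a vertex is the largest output set that contains it.

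By Lemma~\ref{lem:tours}(b), $\sum_\tau f_\tau\le2k\log_2n$. Together with Lemma~\ref{lem:tours}(b) and (c), this shows that the walks and sets $W$ of the initial calls have total size $O(n\log n)$. Hence the query takes $O(\lambda n\log^2n)$ time.

To allow vertex failures, replace each vertex $v$ by an edge $(v_{\rm in},v_{\rm out})$, and each edge $(u,v)$ by $(u_{\rm out},v_{\rm in})$. The failure of $v$ becomes the failure of $(v_{\rm in},v_{\rm out})$. For surviving vertices $u$ and $v$, $u$ reaches $v$ exactly when $u_{\rm out}$ reaches $v_{\rm out}$. The new digraph has $2n$ vertices and $m+n$ edges.
\end{proof}

\section{Conditional lower bound}

In the OMv problem~\cite{HKNS}, a Boolean $n\times n$ matrix is multiplied by $n$ vectors, and each product must be returned before the next vector arrives. The lower bound of~\cite{GIP18} concerns fast pair queries. Its construction, with different parameters, also applies to our listing queries.

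\begin{theorem}\label{thm:lower}
Fix $\alpha\in(0,1]$ and $\epsilon>0$, and let $m=\Theta(n^{1+\alpha})$. Suppose that an incremental structure lists the SCCs after one edge failure in $O(m^{1-\epsilon})$ time, with total update time $O((mn)^{1-\epsilon})$. Then OMv can be solved in $n^{3-\Omega(1)}$ time.
\end{theorem}
\begin{proof}
Split the matrix into blocks of $d=\lceil n^\alpha\rceil$ rows. For a block $M$, build a path $x_n,x_{n-1},\dots,x_0$ and vertices $y_1,\dots,y_d,z_1,\dots,z_n$. Add the edges $(z_j,x_n)$, and add $(y_i,z_j)$ whenever $M_{ij}=1$.

Let $u$ be the part of the $t$-th vector that corresponds to this block. Insert $(x_t,y_i)$ for each $i$ with $u_i=1$, and list the SCCs after the failure of $(x_t,x_{t-1})$. Then $z_j$ is in the SCC of $x_n$ exactly when $(u^{\top}M)_j=1$. The required product is the disjunction of the results of the blocks.

Each graph has $O(n)$ vertices and $O(dn)$ edges. The total time is therefore
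\[
O\Bigl(\frac nd\bigl((dn^2)^{1-\epsilon}+n(dn)^{1-\epsilon}+n^2\bigr)\Bigr)=n^{3-\Omega(1)}.\qedhere
\]
\end{proof}

\end{document}
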